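\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,bm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}

\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\mU}{\mathcal U}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\tD}{\widetilde D}

\title[PBW degenerate Schubert varieties and Cramer's rule]{PBW degenerate Schubert varieties: orders of vanishing and Cramer's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Makhlin showed, with computer assistance, that two highest weights of $\fsl_6$ with the same Weyl group stabilizer can define PBW degenerations of a Schubert variety that are not equivariantly isomorphic. We give a short proof of his theorem which can be checked by hand. It rests on a bound for the orders of vanishing of matrix coefficients, obtained by solving six linear equations. The same argument yields such pairs of weights with all nonzero coordinates arbitrarily large.
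\end{abstract}

\maketitle

\section*{Introduction}

A cyclic module over a nilpotent Lie algebra inherits a filtration from the PBW filtration on the enveloping algebra. For an irreducible $\fsl_n$-module, generated by its highest weight vector, the associated graded space is the PBW degeneration studied in~\cite{FFL1}. It carries an action of a vector group, and the orbit closure of the highest weight line is the degenerate flag variety. Feigin~\cite{Fe} proved that this variety depends only on which coordinates of the highest weight are nonzero.

The same construction, applied to a Demazure module $D_{w\la}$, produces the PBW degenerate Schubert variety $X_{w\la}^a$. Fourier~\cite{Fo} extended Feigin's result to these varieties for the so-called triangular permutations $w$. Minuscule weights were treated in~\cite{BF}, and in~\cite{CFF} the varieties attached to rectangular permutations were identified with Schubert varieties of larger groups.

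For general $w$ the independence of the highest weight fails. Makhlin~\cite[Theorem 3.1]{M} found a permutation $w\in S_6$ and weights $\la$, $\mu$ with the same stabilizer for which $X_{w\la}^a$ and $X_{w\mu}^a$ are not equivariantly isomorphic. His proof, the only one we know of, compares the degenerate Demazure modules with Cartan components and with an initial ideal of the Schubert variety. It relies on the structure theory of~\cite{FFL1,Fe} and on four numbers found by computer: the dimensions 2942 and 8226 of the Demazure modules and the sizes 2941 and 8221 of two Minkowski sums.

The proof below needs none of these ingredients. The Schubert variety in question is described by six bilinear equations on two vectors and two covectors. We solve them for six of the coordinates by Cramer's rule. The determinant of the system is a sextic $Q$ which vanishes to order $7$ at the base point of the Schubert cell. It follows that a nonzero matrix coefficient given by a form of degree $\delta$ vanishes there to order at most $7\delta/6$, and that only the powers of $Q$ and their scalar multiples attain this bound. This tells us enough about the top graded components of the two modules to distinguish the varieties. It also gives a negative answer to one form of the stabilization question that concludes~\cite{M} (see Remark~\ref{stab}).

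The example is Makhlin's, and so is the idea of comparing limits of generic one-parameter subgroups. The polynomial $Q$ also appears in his paper, where it separates two ideals. The duality between PBW degrees and orders of vanishing is standard (compare~\cite{FFL2,H}), and our elimination is the classical projection of an intersection of quadrics from a linear subspace contained in it. What we add is the observation that $Q$ is the determinant of this elimination, and the bound that results from it.

\section{Preliminaries}

Let $V=\bC^n$ have basis $b_1,\ldots,b_n$, with dual basis $b_1^*,\ldots,b_n^*$. For $i<j$ the negative root vector $f_{ij}\in\fsl_n$ sends $b_i$ to $b_j$ and kills the other basis vectors. We write $(a_1,\ldots,a_{n-1})$ for the weight $\sum a_i\om_i$, where the $\om_i$ are the fundamental weights. For an integral dominant weight $\nu$ let $L_\nu$ be the irreducible module with highest weight vector $v_\nu$. Recall that $L_\nu$ embeds into $\bigotimes_i L_{\om_i}^{\otimes a_i}$ so that $v_\nu=\bigotimes_i v_{\om_i}^{\otimes a_i}$.

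As in~\cite{Fo,M}, we translate the Demazure module $D_{w\nu}$ by $w^{-1}$, which makes $v_\nu$ its generator.

\begin{definition}
For $w\in S_n$ let $\fn_{-w}$ be the Lie algebra spanned by the $f_{ij}$ with $i<j$ and $w(i)>w(j)$. The translated Demazure module is $\tD_{w\nu}=\mU(\fn_{-w})v_\nu$.
\end{definition}

Let $\mU(\fn_{-w})_{\le m}$ be spanned by the products of at most $m$ elements of $\fn_{-w}$ and put $(\tD_{w\nu})_{\le m}=\mU(\fn_{-w})_{\le m}v_\nu$. The associated graded space $\tD_{w\nu}^a=\bigoplus_m(\tD_{w\nu}^a)_m$ is a module over $\Sym(\fn_{-w}^a)$, where $\fn_{-w}^a$ is the space $\fn_{-w}$ with the zero bracket. It is generated by the class $v_\nu^a$ of $v_\nu$. The vector group $N_{-w}^a=\exp(\fn_{-w}^a)$ acts on $\tD_{w\nu}^a$ and on its projectivization.

\begin{definition}
Let $\bm v_\nu^a\in\bP(\tD_{w\nu}^a)$ be the point given by $v_\nu^a$. The PBW degenerate Schubert variety $X_{w\nu}^a$ is the closure of the orbit $N_{-w}^a\bm v_\nu^a$.
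\end{definition}

We will use polarization: the $m$th symmetric power of a complex vector space is spanned by $m$th powers of vectors. By induction on $m$ it implies that $\mU(\fn_{-w})_{\le m}$ is spanned by the $z^j$ with $z\in\fn_{-w}$ and $j\le m$.

\section{Top components}\label{general}

In this section $w\in S_n$ is arbitrary. We reduce the comparison of degenerate Schubert varieties to a question about polynomials on $\fn_{-w}$.

\begin{definition}
Let $m(\nu)$ be the largest $m$ with $(\tD_{w\nu}^a)_m\ne0$, and let $\tau(\nu)$ be the dimension of this top component.
\end{definition}

The first proposition is the limit argument of~\cite[Section 3]{M}, phrased without the torus action.

\begin{proposition}\label{invariant}
Suppose that there is an $N_{-w}^a$-equivariant isomorphism $\theta:X_{w\la}^a\to X_{w\mu}^a$. If $\tau(\la)=1$, then $\tau(\mu)=1$.
\end{proposition}
\begin{proof}
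The map $\theta$ takes the dense orbit to the dense orbit. Since $N_{-w}^a$ is abelian, we may compose $\theta$ with an element of this group and assume that $\theta(\bm v_\la^a)=\bm v_\mu^a$.

Let $\nu\in\{\la,\mu\}$. By polarization the vectors $z^{m(\nu)}v_\nu^a$ with $z\in\fn_{-w}^a$ span the top component. Hence they are nonzero, for both $\nu$, when $z$ lies in a dense open set $\Omega$. By density those with $z\in\Omega$ still span the top component. Expanding the exponential, we get
\[\lim_{t\to\infty}\exp(tz)\bm v_\nu^a=[z^{m(\nu)}v_\nu^a]\qquad(z\in\Omega).\]
The map $\theta$ takes this limit for $\la$ to the one for $\mu$. If $\tau(\la)=1$, the former does not depend on $z\in\Omega$. Then neither does the latter, so $\tau(\mu)=1$.
\end{proof}

For a polynomial $\phi$ on $\fn_{-w}$ let $\ord\phi$ be its order of vanishing at the origin, i.e.\ the least degree of its monomials, with $\ord0=\infty$.

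\begin{definition}
Let $P_\nu$ be the space of matrix coefficients $\phi_\eta(z)=\eta(\exp(z)v_\nu)$, where $\eta\in\tD_{w\nu}^*$, viewed as polynomials in $z\in\fn_{-w}$.
\end{definition}

\begin{proposition}\label{dual}
The largest order of a nonzero element of $P_\nu$ is $m(\nu)$. The subspace $\{\phi\in P_\nu\mid\ord\phi\ge m(\nu)\}$ has dimension $\tau(\nu)$.
\end{proposition}
\begin{proof}
The part of $\phi_\eta$ of degree $j$ is $\eta(z^jv_\nu)/j!$. By polarization, $\ord\phi_\eta\ge m$ if and only if $\eta$ vanishes on $(\tD_{w\nu})_{\le m-1}$. In particular, $\eta\mapsto\phi_\eta$ is injective, and the elements of order at least $m$ form the dual space of $\tD_{w\nu}/(\tD_{w\nu})_{\le m-1}$. Both claims follow.
\end{proof}

\section{Counterexamples}\label{counterex}

From now on
\[n=6,\qquad w=[w(1),\ldots,w(6)]=[6,4,2,5,3,1].\]

\begin{theorem}\label{main}
Let $k\ge1$, $\la=(k,k,0,k,k)$ and $\mu=(k+1,k,0,k,k)$. There is no $N_{-w}^a$-equivariant isomorphism between $X_{w\la}^a$ and $X_{w\mu}^a$.
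\end{theorem}

The case $k=1$ is~\cite[Theorem 3.1]{M}. We will show that $\tau(\la)=1$ and $\tau(\mu)\ge5$, and we start by writing the spaces $P_\nu$ in coordinates.

The algebra $\fn_{-w}$ consists of the elements $z=\sum_{i<j}z_{ij}f_{ij}$ with $z_{24}=z_{34}=z_{35}=0$. Write the points of $V\oplus V\oplus V^*\oplus V^*$ as $(x,u,y,s)$, with coordinates $x_i,u_i,y_i,s_i$, and put
\[p_{ij}=x_iu_j-x_ju_i,\qquad q_{ij}=y_is_j-y_js_i.\]
For $z\in\fn_{-w}$ and $g=\exp(z)$ consider the point
\[\xi(z)=(gb_1,\ gb_2,\ gb_6^*,\ gb_5^*).\]
Its components are the first two columns of $g$ and the last two rows of $g^{-1}$. For a polynomial $F$ in $(x,u,y,s)$ we write $\widehat F(z)=F(\xi(z))$.

\begin{definition}
For $\nu=(a_1,a_2,0,a_4,a_5)$ let $R_\nu$ be spanned by the products of $a_1$ factors $x_i$, $a_2$ factors $p_{ij}$, $a_4$ factors $q_{ij}$ and $a_5$ factors $y_i$. These are forms in $(x,u,y,s)$ of degree
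\[\delta(\nu)=a_1+2a_2+2a_4+a_5.\]
\end{definition}

The modules $L_{\om_1}$, $L_{\om_2}$, $L_{\om_4}$, $L_{\om_5}$ are $V$, $\wedge^2V$, $\wedge^2V^*$, $V^*$, with highest weight vectors $b_1$, $b_1\wedge b_2$, $b_6^*\wedge b_5^*$, $b_6^*$. Thus for $(x,u,y,s)=\xi(z)$ we have
\[\exp(z)v_\nu=x^{\otimes a_1}\otimes(x\wedge u)^{\otimes a_2}\otimes(y\wedge s)^{\otimes a_4}\otimes y^{\otimes a_5}.\]
Every linear form on $\tD_{w\nu}$ extends to the tensor product, so $P_\nu=\{\widehat F\mid F\in R_\nu\}$.

The algebra $\fn_{-w}$ preserves the span of $b_2,b_3,b_5,b_6$ and the span of $b_3,b_6$. Hence $u_1=u_4=s_3=s_6=0$ at $\xi(z)$. Since $g$ also preserves the pairing of $V^*$ with $V$, the point $\xi(z)$ lies in the set $Z$ of solutions of
\begin{equation}\label{system}
\langle y,x\rangle=\langle s,x\rangle=\langle y,u\rangle=\langle s,u\rangle=p_{14}=q_{36}=0.
\end{equation}

We call the six coordinates $x_1,u_1,u_2,y_6,s_6,s_5$ \emph{dependent} and the other eighteen \emph{free}, and denote by $A$ the polynomial ring in the free coordinates. The free coordinates of $\xi(z)$ have no constant terms. Their linear terms form the point $\ell(z)\in\bC^{18}$ given by
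\begin{equation}\label{linear}
\begin{aligned}
x_j&=z_{1j}\quad(j\ge2),&\qquad y_i&=-z_{i6}\quad(i\le5),\\
u_j&=z_{2j}\quad(j\ge3),& s_i&=-z_{i5}\quad(i\le4).
\end{aligned}
\end{equation}
The image of $\ell$ is therefore the subspace defined by
\begin{equation}\label{image}
u_4=s_3=0,\quad y_1=-x_6,\quad s_1=-x_5,\quad y_2=-u_6,\quad s_2=-u_5.
\end{equation}

Now consider the sextic
\begin{equation}\label{Q1}
Q=x_6y_2\,p_{45}q_{13}-x_5y_1\,p_{46}q_{23}\in A\cap R_{(1,1,0,1,1)}.
\end{equation}
Up to sign, this is the binomial from the proof of~\cite[Lemma 3.5]{M}. Multiplying out gives
\begin{equation}\label{Q2}
Q=x_4y_3(x_5u_6y_1s_2-x_6u_5y_2s_1)-x_4y_1y_2s_3\,p_{56}-x_5x_6u_4y_3\,q_{12}.
\end{equation}
The next three lemmas contain all that we need to know about $Q$.

\begin{lemma}\label{cramer}
If $F$ is a form of degree $\delta$ in $(x,u,y,s)$, then $Q^\delta F$ agrees on $Z$ with a form $\Phi\in A$ of degree $7\delta$.
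\end{lemma}
\begin{proof}
View~\eqref{system} as a linear system for $x_1,u_1,u_2,y_6,s_6,s_5$. Its constant terms are quadratic forms in $A$ and its matrix is
\[\begin{pmatrix}
y_1&0&0&x_6&0&0\\
s_1&0&0&0&x_6&x_5\\
0&y_1&y_2&u_6&0&0\\
0&s_1&s_2&0&u_6&u_5\\
u_4&-x_4&0&0&0&0\\
0&0&0&-s_3&y_3&0
\end{pmatrix}.\]
In the Laplace expansion along the first three columns only the sets of rows $\{1,4,5\}$, $\{2,3,5\}$, $\{1,3,5\}$, $\{3,4,5\}$ contribute. In this order they give
\[x_4y_1s_2\cdot x_5u_6y_3-x_4y_2s_1\cdot x_6u_5y_3-x_4y_1y_2\cdot s_3p_{56}-u_4q_{12}\cdot x_5x_6y_3,\]
which is $Q$ by~\eqref{Q2}. By Cramer's rule, the product of $Q$ and a dependent coordinate agrees on $Z$ with a form of degree $7$ in $A$. The same is trivially true for a free coordinate, and the lemma follows.
\end{proof}

\begin{lemma}\label{seven}
We have $\ord\widehat Q=7$.
\end{lemma}
\begin{proof}
At $\xi(z)$ we have $u_1=u_4=s_3=s_6=0$ and $u_2=s_5=1$, so $\langle s,u\rangle=0$ reads $s_2=-u_5$. Thus at this point~\eqref{Q2} becomes
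\[Q=-x_4y_3u_5\,(x_5u_6y_1+x_6y_2s_1).\]
By~\eqref{linear} each of the first three factors has order $1$. The bracket has order at least $4$, because its cubic part is $-z_{15}z_{26}z_{16}+z_{16}z_{26}z_{15}=0$. To see that its order is exactly $4$, set all $z_{ij}$ other than $z_{14},z_{46},z_{15},z_{26}$ to zero. Then $x_6=y_1=z_{14}z_{46}/2$, $x_5=-s_1=z_{15}$ and $u_6=-y_2=z_{26}$, and the bracket equals $z_{14}z_{46}z_{15}z_{26}$.
\end{proof}

Let $H$ be the group of linear maps
\[(x,u,y,s)\mapsto(\alpha x,\ \beta u+\gamma x,\ \alpha'y,\ \beta's+\gamma'y),\qquad\alpha\beta\alpha'\beta'\ne0.\]
Such a map rescales $x$, $x\wedge u$, $y\wedge s$ and $y$, so it acts on each $R_\nu$ by a nonzero scalar. It preserves $Z$. It also transforms the free coordinates among themselves, so $H$ acts on $\bC^{18}$.

\begin{lemma}\label{generic}
If a form $\psi\in A$ is not divisible by $Q$, then $\ord\psi(h\xi(z))=\deg\psi$ for some $h\in H$.
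\end{lemma}
\begin{proof}
First, $Q$ is irreducible. Indeed, it has degree one in $u_5$ with leading coefficient $x_4x_6y_2q_{13}$. If $Q$ were reducible, it would have an irreducible factor not involving $u_5$, and this factor would be one of $x_4$, $x_6$, $y_2$, $q_{13}$. But each of the last three divides exactly one term of~\eqref{Q1}, while $x_4$ divides all terms of~\eqref{Q2} except the last.

Hence $Q$ does not divide $\psi\cdot x_4y_3\cdot x_6y_2p_{45}q_{13}$. By the Nullstellensatz there is a point $c\in\bC^{18}$ at which $Q$ vanishes and this product does not. We claim that $H$ moves $c$ into the subspace~\eqref{image}. Since $x_4y_3\ne0$, we can make $u_4=s_3=0$ by adding a multiple of $x$ to $u$ and a multiple of $y$ to $s$. This changes neither term of~\eqref{Q1}, so now
\[x_5u_6y_1s_2=x_6u_5y_2s_1\ne0.\]
Rescale $y$, $s$ and then $u$ to obtain $y_1=-x_6$, $s_1=-x_5$ and $u_6=-y_2$. The displayed relation is preserved and forces $s_2=-u_5$, which proves the claim.

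Thus $c=h\ell(z_0)$ for some $h\in H$ and $z_0\in\fn_{-w}$. The polynomial $\psi(h\xi(z))$ has no terms of degree less than $\deg\psi$. Its part of degree $\deg\psi$ is $\psi(h\ell(z))$, which does not vanish at $z_0$.
\end{proof}

We can now bound the orders of vanishing.

\begin{proposition}\label{bound}
Let $\nu=(a_1,a_2,0,a_4,a_5)$ and $\delta=\delta(\nu)$. A nonzero element of $P_\nu$ has order at most $7\delta/6$. If equality holds, then $\delta$ is divisible by $6$ and the element is a scalar multiple of $\widehat Q^{\,\delta/6}$.
\end{proposition}
\begin{proof}
Write the element as $\widehat F$ with $F\in R_\nu$ and take $\Phi$ from Lemma~\ref{cramer}. Since $\widehat\Phi=\widehat Q^{\,\delta}\widehat F\ne0$, we can write $\Phi=Q^e\psi$, where $\psi\in A$ is a form of degree $7\delta-6e$ not divisible by $Q$. Take $h$ from Lemma~\ref{generic} and evaluate $Q^\delta F$ and $Q^e\psi$ at $h\xi(z)\in Z$. As $h$ only rescales $F$ and $Q$, we obtain
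\begin{equation}\label{key}
\widehat Q(z)^\delta\,\widehat F(z)=\kappa\,\widehat Q(z)^e\,\psi(h\xi(z))
\end{equation}
with a constant $\kappa\ne0$. By Lemma~\ref{seven}, comparing orders gives
\[7\delta+\ord\widehat F=7e+(7\delta-6e).\]
Hence $\ord\widehat F=e$, and $e\le7\delta/6$ because $\deg\psi\ge0$. In the case of equality $\psi$ is a constant and $e-\delta=\delta/6$, so the last claim follows from~\eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We have $\delta(\la)=6k$, and $\widehat Q^{\,k}\in P_\la$ has order $7k$. By Proposition~\ref{bound} its scalar multiples are the only elements of $P_\la$ of order at least $7k$. Proposition~\ref{dual} gives $m(\la)=7k$ and $\tau(\la)=1$.

Next, $\delta(\mu)=6k+1$, so a nonzero element of $P_\mu$ has order at most $\lfloor7k+7/6\rfloor=7k+1$. By~\eqref{linear} the five elements $\widehat x_j\widehat Q^{\,k}\in P_\mu$ with $2\le j\le6$ have this order and are linearly independent. Hence $m(\mu)=7k+1$ and $\tau(\mu)\ge5$. Proposition~\ref{invariant} completes the proof.
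\end{proof}

\begin{remark}
We also recover the failure of the Cartan component property shown in~\cite{M}. By Propositions~\ref{dual} and~\ref{bound} the modules $\tD_{w\om_i}^a$ with $i=1,2,4,5$ have top degrees at most $1,2,2,1$. So $\Sym^7(\fn_{-w}^a)$ annihilates their tensor product. It does not annihilate $\tD_{w\la}^a$ for $\la=(1,1,0,1,1)$, and therefore this module does not embed into the tensor product. The remarks in~\cite{M} report further machine computations, on the case $n\le5$ and on the Euler characteristics of the two varieties. These are not part of~\cite[Theorem 3.1]{M}, and we neither use nor reprove them.
\end{remark}

\begin{remark}\label{stab}
The last remark of~\cite{M} asks whether $X_{w\nu}^a$ stabilizes when $\nu$ tends to infinity, in a suitable sense, among the weights with a given stabilizer. Since $k$ is arbitrary in Theorem~\ref{main}, the answer for $N_{-w}^a$-varieties is negative if one only requires all nonzero coordinates of $\nu$ to tend to infinity. The theorem does not rule out stabilization along the multiples of a fixed weight.
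\end{remark}

\end{document}
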